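\documentclass[12pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\FF}{{\mathbb{F}}}
\newcommand{\ZZ}{{\mathbb{Z}}}
\newcommand{\Hilb}{{\mathrm{Hilb}}}
\newcommand{\Sym}{{\mathrm{Sym}}}
\newcommand{\Hom}{{\mathrm{Hom}}}
\newcommand{\Tor}{{\mathrm{Tor}}}
\newcommand{\St}{{\mathrm{St}}}
\newcommand{\res}{{\mathrm{res}}}
\newcommand{\Fr}{{\mathrm{Fr}}}
\newcommand{\length}{{\mathrm{length}}}
\newcommand{\symm}{{\mathfrak{S}}}
\newcommand{\DDD}{{\mathcal{D}}}
\newcommand{\RRR}{{\mathcal{R}}}
\newcommand{\qbin}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}_q}

\begin{document}

\title{Diagonal coinvariants for $GL_n(\FF_q)$}
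\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The group $G=GL_n(\FF_q)$ acts on polynomial functions of one vector and one covector. The quotient by the invariants of positive degree is the modular counterpart $DR_G$ of Haiman's ring of diagonal coinvariants. For all $n$ and $q$, we prove that $DR_G$ has dimension $|G|\sum_{k=0}^n q^{k(n-k)}$ up to a relative error of at most $17q^{-\lfloor n/2\rfloor}$. With an error of the same order, we identify the bigraded module $DR_G$ with an explicit sum of parabolically induced modules. This description extends to the ring with an additional set of anticommuting variables. We also determine exactly the bigraded multiplicity in $DR_G$ of the Steinberg module and of each of its twists. The result is a $GL_n(\FF_q)$-analog of the $q,t$-Catalan number.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:Introduction}

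Let $V$ be an $n$-dimensional vector space over a field $\FF$ and let $G\subseteq GL(V)$ be a finite group. Dividing $\Sym(V^*)$ by the ideal generated by invariants of positive degree produces the coinvariant ring $R_G$. This paper is about the same construction in two sets of variables. Choose a basis $x_1,\dots,x_n$ of $V^*$ with dual basis $y_1,\dots,y_n$ of $V$, and put
\begin{equation}
A:=\Sym(V^*\oplus V)=\FF[x_1,\dots,x_n,y_1,\dots,y_n].
\end{equation}
The {\em diagonal coinvariant ring} is the bigraded $G$-module
\begin{equation}
DR_G:=A/(A^G_+).
\end{equation}

In characteristic zero this ring has been studied intensively. Haiman conjectured \cite{HaimanConj} and later proved \cite{HaimanVan} that $DR_{\symm_n}$ has dimension $(n+1)^{n-1}$. The bigraded multiplicity of the sign character in it is the $q,t$-Catalan number of Garsia and Haiman \cite{GH}. For an irreducible real reflection group with Coxeter number $h$, Gordon \cite{Gordon} constructed a quotient of $DR_G$ of dimension $(h+1)^n$, and Griffeth \cite{Griffeth} gave a lower bound for complex reflection groups.

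One can also adjoin an exterior algebra $E:=\wedge\{\theta_1,\dots,\theta_n\}$ whose generators transform like the $x_i$. This gives the {\em super-diagonal coinvariant ring}
\begin{equation}
SDR_G:=(A\otimes E)/((A\otimes E)^G_+).
\end{equation}
Its part of exterior degree $0$ is $DR_G$, and its part of $y$-degree $0$ is the superspace coinvariant ring $SR_G$. Zabrocki \cite{Zabrocki} conjectured the character of $SDR_{\symm_n}$. The sign component of his formula was proved by Gonz\'alez, Lentfer, and Mularczyk \cite{GLM}.

From now on $\FF=\FF_q$ and $G=GL_n(\FF_q)$. In one set of commuting variables much is known. Dickson \cite{Dickson} found the invariants, and Mitchell \cite{Mitchell} showed that $R_G$ has the composition factors of the regular representation. The graded multiplicity of the Steinberg module $\St$ in $\Sym(V^*)$ is due to Mitchell--Priddy \cite{MP} and Kuhn--Mitchell \cite{KM}; see Wan--Wang \cite{WW} for its twists. Recently Rhoades and Wilson \cite{RW} computed the Hilbert series of $SR_G$, and their paper is the starting point of this one. In two sets of commuting variables, generators of $A^G$ were conjectured by Bonnaf\'e--Kemper \cite{BK} and established by Chen--Wehlau \cite{CW}. To our knowledge, not even the order of magnitude of $\dim DR_G$ was known.

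We obtain modular versions of Haiman's dimension theorem and of the $q,t$-Catalan theorem. The first is asymptotic, with an explicit error, and the second is exact. Write
\begin{equation}
\tau_m:=\sum_{k=0}^m q^{k(m-k)},\qquad \tau_{-1}:=0 .
\end{equation}
\begin{itemize}
\item For all $n$ and $q$ we prove (Corollary~\ref{cor:dimension}) that
\begin{equation}
\label{eq:intro-dimension}
\left|\frac{\dim DR_G}{|G|\cdot\tau_n}-1\right|\leq 17\,q^{-\lfloor n/2\rfloor}.
\end{equation}
This gives the asymptotics of $\dim DR_G$ as $n\to\infty$ for any fixed $q$, and as $q\to\infty$ for any fixed $n\geq2$.
\item Behind \eqref{eq:intro-dimension} is a structure theorem (Theorem~\ref{thm:structure}). Restricting to the spaces $U\times U^\perp$, for all subspaces $U\subseteq V$, maps $SDR_G$ to an explicit sum of induced modules. We bound the kernel and cokernel of this map in each exterior degree. The summand for $U=V$ is the ring $SR_G$ of \cite{RW}.
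\item The Steinberg module is the counterpart for $G$ of the sign character. We show (Theorem~\ref{thm:catalan}) that its bigraded multiplicity in $DR_G$ is
\begin{equation}
\label{eq:intro-catalan}
\sum_{k+l=n-1}\lambda_k(t)\lambda_l(s)+\sum_{k+l=n}\nu_k(t)\nu_l(s).
\end{equation}
Here $t$ and $s$ record $x$-degree and $y$-degree, $\lambda_0=\nu_0=1$, and for $1\leq k\leq n$
\begin{equation}
\label{eq:lambda-nu}
\lambda_k(t):=\prod_{i=1}^k t^{q^i-1}\,[q^{n-i}]_{t^{q^i-1}},\qquad
\nu_k(t):=\lambda_{k-1}(t)\cdot t^{q^k-1}\,[q^{n-k}-1]_{t^{q^k-1}} .
\end{equation}
The total multiplicity is $q^{\binom n2}(\tau_n-\tau_{n-1}+q^{-1}\tau_{n-2})$. Each nontrivial twist $\St\otimes\det^d$ has total multiplicity exactly $q^{\binom n2}\tau_n$.
\end{itemize}
For $n=2$ we find every bigraded piece of $DR_G$ (Proposition~\ref{prop:rank-two}). For $n\geq3$ we do not obtain an exact formula for the total dimension.

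Lewis, Reiner, and Stanton \cite{LRS} proposed a different Catalan theory for $G$, based on quotients of $\Sym(V^*)$ by Frobenius powers. With $h=q^n-1$, the member of their family that corresponds to Gordon's quotient has dimension $(h+1)^n=q^{n^2}$. By \eqref{eq:intro-dimension}, the diagonal coinvariant ring is larger by a factor of order $q^{\lfloor n^2/4\rfloor}$.

Both proofs start from the invariants $\sum_i x_i^{q^j}y_i$ and $\sum_i x_iy_i^{q^j}$, whose common zero set is the union of the spaces $U\times U^\perp$. Any $n$ consecutive members of this family cut out a complete intersection. For \eqref{eq:intro-dimension}, we use one such complete intersection for each value of $\dim U$ to separate the components, and the middle one to bound what remains. For \eqref{eq:intro-catalan}, we straighten monomials in the unipotent invariants found in \cite{BK}. The straightening law extends the admissible monomial basis of \cite{MP} from sequences of nonnegative integers to sequences of arbitrary integers.

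{\bf Section~\ref{sec:Background}} collects the results that we quote. {\bf Section~\ref{sec:Conormal}} studies the spaces $U\times U^\perp$, and {\bf Section~\ref{sec:Dimension}} deduces the structure theorem and \eqref{eq:intro-dimension}. {\bf Section~\ref{sec:Steinberg}} treats the Steinberg component and {\bf Section~\ref{sec:Two}} the case $n=2$. Open problems appear in {\bf Section~\ref{sec:Conclusion}}.

\section{Background}
\label{sec:Background}

\subsection{Combinatorics}
We write $[m]_t:=1+t+\cdots+t^{m-1}$, and $\qbin nk$ for the number of $k$-dimensional subspaces of $V$. The symbol $\binom a2$ means $a(a-1)/2$ for every integer $a$. For $0\leq k\leq n$ put
\[
\pi_k:=\prod_{i=1}^k(q^n-q^{n-i})=q^{k(n-k)}\,|GL_k(\FF_q)|.
\]
The stabilizer of a $k$-dimensional subspace has order $q^{kl}|GL_k(\FF_q)||GL_l(\FF_q)|$, where $l=n-k$. Hence
\begin{equation}
\label{eq:pi}
\qbin nk\pi_k\pi_l=q^{kl}|G|,\qquad\text{and}\qquad [k]_q\,\pi_{k-1}=\frac{\pi_k}{q^l(q-1)}\quad\text{for }k\geq1 .
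\end{equation}

\subsection{Commutative algebra}
The next lemma combines two standard facts \cite[\S4.7]{BH}. The multiplicity of a parameter ideal is additive over the components of a ring, and in a Cohen--Macaulay ring it equals the colength.

\begin{lemma}
\label{lem:additivity}
Let $C$ be a Cohen--Macaulay local ring such that $C/\mathfrak p$ is regular for every minimal prime $\mathfrak p$. If $\mathfrak a$ is generated by a system of parameters, then
\[
\length(C/\mathfrak a)=\sum_{\mathfrak p}\length(C_{\mathfrak p})\cdot\length(C/(\mathfrak p+\mathfrak a)).
\]
\end{lemma}

We also use multidegrees of bigraded quotients of $A$; see \cite[\S8.5]{MS}. A complete intersection with equations of bidegrees $(a_i,b_i)$ has multidegree $\prod_i(a_iX+b_iY)$. This product equals the sum of the multidegrees of the components, each counted with its multiplicity.

\subsection{Modular invariant theory}
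Let $W$ be a $k$-dimensional space of linear forms. The polynomial
\begin{equation}
p_W(X):=\prod_{w\in W}(X+w)=X^{q^k}+\sum_{i=0}^{k-1}D_{k,i}(W)X^{q^i}
\end{equation}
is $\FF_q$-linear in $X$. For $w\notin W$ it satisfies
\begin{equation}
\label{eq:recursion}
p_{W+\FF_qw}(X)=p_W(X)^q-p_W(w)^{q-1}p_W(X).
\end{equation}
By Dickson's theorem \cite{Dickson}, the coefficients $D_{k,i}(W)$, of degrees $q^k-q^i$, freely generate $\Sym(W)^{GL(W)}$. The {\em Moore determinant} $\Delta(w_1,\dots,w_k):=\det(w_i^{q^{j-1}})$ of a basis of $W$ is a product of $[k]_q$ linear forms, one from each line of $W$.

Abbreviate $D_i:=D_{n,i}(V^*)\in\FF_q[x]$ and $D_i^*:=D_{n,i}(V)\in\FF_q[y]$. Let $U\subseteq V$ have dimension $k$ and codimension $l$. Then $p_{V^*}$ restricts on $U$ to $(p_{U^*})^{q^l}$, so
\begin{equation}
\label{eq:restriction}
D_i|_U=\begin{cases}0&i<l,\\ D_{k,i-l}(U^*)^{q^l}&i\geq l.\end{cases}
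\end{equation}
The ring $R(U):=\FF_q[U]/(D_l|_U,\dots,D_{n-1}|_U)$ is therefore a complete intersection, with
\begin{equation}
\label{eq:RU}
\Hilb(R(U);t)=\prod_{i=1}^k[q^n-q^{n-i}]_t\qquad\text{and}\qquad\dim R(U)=\pi_k.
\end{equation}
For a subspace of $V^*$ we define $R(-)$ in the same way, using the $D_i^*$.

The Frobenius map fixes $\FF_q$, so for $j\geq0$ the following elements are $G$-invariant:
\begin{equation}
u_j:=\sum_{i=1}^nx_i^{q^j}y_i,\qquad u_{-j}:=\sum_{i=1}^nx_iy_i^{q^j},\qquad \eta_j:=\sum_{i=1}^n\theta_iy_i^{q^j}.
\end{equation}
They are given by the same formulas in every pair of dual bases.

Let $B\subseteq G$ be the stabilizer of the flag $\langle x_1\rangle\subset\langle x_1,x_2\rangle\subset\cdots$, and let $N\subseteq B$ be its unipotent radical. Define
\begin{equation}
f_i:=p_{\langle x_1,\dots,x_{i-1}\rangle}(x_i),\qquad g_i:=p_{\langle y_{i+1},\dots,y_n\rangle}(y_i).
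\end{equation}
An element of $B$ with diagonal entries $b_1,\dots,b_n$ multiplies $f_i$ by $b_i$ and $g_i$ by $b_i^{-1}$. We have $f_1\cdots f_k=\pm\Delta(x_1,\dots,x_k)$, and M\`ui \cite{Mui} proved that $\FF_q[x]^N=\FF_q[f_1,\dots,f_n]$. The following two results are needed only in Sections~\ref{sec:Steinberg} and~\ref{sec:Two}.

\begin{theorem}
\label{thm:generators}
\leavevmode
\begin{enumerate}
\item {\em (Bonnaf\'e--Kemper \cite{BK})} The algebra $A^N$ is generated by the $f_i$, the $g_i$, and the $u_j$ for $j\in\ZZ$.
\item {\em (Chen--Wehlau \cite{CW})} The algebra $A^G$ is generated by the $D_i$, the $D_i^*$, and the $u_j$ for $|j|\leq n-1$.
\end{enumerate}
\end{theorem}

\subsection{The Steinberg module}
For $1\leq i\leq n-1$, let $P_i\supset B$ be the parabolic subgroup that is allowed to mix $x_i$ and $x_{i+1}$. The Steinberg module $\St$ is the common kernel of the projections $\FF_q[G/B]\to\FF_q[G/P_i]$. It is absolutely simple and projective \cite[Ch.~9]{Humphreys}.

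Let $\det$ denote the determinant of the action on $V^*$. For a $G$-module $M$ and a subgroup $H$, write $M^{H,d}$ for the subspace on which $H$ acts by $\det^d$. Put
\begin{equation}
\St_d(M):=M^{B,d}\Big/\sum_{i=1}^{n-1}M^{P_i,d}.
\end{equation}
The following description is well known; compare \cite{KM}.

\begin{lemma}
\label{lem:steinberg}
The functor $\St_d$ is a direct summand of $M\mapsto M^{B,d}$, and it is isomorphic to $\Hom_G(\St\otimes\det^d,-)$. In particular it is exact, and $\dim\St_d(M)$ is the multiplicity of $\St\otimes\det^d$ in $M$.
\end{lemma}

\begin{proof}
After twisting $M$, we may assume $d=0$. The Hecke algebra $\mathcal H=\mathrm{End}_G(\FF_q[G/B])$ acts naturally on $M^B$. Its standard generators $T_i$ satisfy the braid relations, and $T_i^2=-T_i$ because $q=0$ in $\FF_q$. The element $1+T_i$ is the relative transfer, an idempotent with image $M^{P_i}$.

Let $\epsilon$ be the product of the elements $-T_i$ along a reduced word for the longest permutation. Then $\epsilon(1+T_i)=(1+T_i)\epsilon=0$ for all $i$. Telescoping the product gives $1-\epsilon\in\sum_i(1+T_i)\mathcal H$. So $\epsilon$ is an idempotent whose kernel on $M^B$ is $\sum_iM^{P_i}$. Its image on $\FF_q[G/B]$ is the common kernel of the $1+T_i$, which is $\St$.
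\end{proof}

\section{Conormal Spaces}
\label{sec:Conormal}

We regard $A$ as the coordinate ring of $V\times V^*$. For a subspace $U\subseteq V$, let $I_U\subseteq A$ be the ideal of the conormal space $U\times U^\perp$. It is a prime of height $n$, and it contains every $u_j$.

When working with a single $U$, we write $k=\dim U$ and $l=n-k$, and we choose the bases so that $y_1,\dots,y_k$ span $U$. One prime denotes the variables with indices $\leq k$, and two primes denote those with indices $>k$. Thus $I_U=(y',x'')$. Define
\begin{equation}
\widehat I_U:=(y',x'',\theta'')\subseteq A\otimes E,\qquad SDR_U:=SDR_G/\widehat I_U\,SDR_G .
\end{equation}
Neither object depends on the choice of bases.

\subsection{Restricting invariants}
Generators for $(A\otimes E)^G$ are not needed in order to identify $SDR_U$.

\begin{lemma}
\label{lem:component}
We have $SDR_V=SR_G$. If $U\neq V$, then
\[
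SDR_U=R(U)\otimes R(U^\perp)\otimes\wedge(U^*).
\]
\end{lemma}

\begin{proof}
The first claim holds because $\widehat I_V=(y_1,\dots,y_n)$. Assume $U\neq V$. Let $F$ be a trihomogeneous invariant of positive degree, and let $\overline F$ be its image modulo $\widehat I_U$. We must show that $\overline F$ lies in the ideal generated by the images of the $D_i$ and $D_i^*$.

Suppose first that $F$ has positive $y$-degree. Let $H\subseteq G$ consist of the elements acting trivially on both $U$ and $V/U$. This group preserves the ideal $(x'',\theta'')$. Modulo that ideal, it fixes $x'$, $\theta'$, and $y'$, and it translates the variables $y''$ independently by arbitrary elements of $U$. So the image of $F$ modulo $(x'',\theta'')$ is a polynomial in $x',\theta',y'$ and the elements $p_U(y_i)$ for $i>k$.

Setting $y'=0$ turns $p_U(y_i)$ into $y_i^{q^k}$. Moreover, $\overline F$ is fixed by the copy of $GL_l(\FF_q)$ that acts only on the variables with indices $>k$. By Dickson's theorem, $\overline F$ is a polynomial in $x'$, $\theta'$, and the $q^k$-th powers of the Dickson invariants of $y''$. By \eqref{eq:restriction}, these powers are the images of $D_k^*,\dots,D_{n-1}^*$. Every term of $\overline F$ involves one of them, since the $y$-degree is positive.

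Now suppose that $F$ has $y$-degree $0$. If its exterior degree is also $0$, it is a polynomial in the $D_i$. Otherwise write $F\equiv F_0+\theta_nF_1$ modulo $x_n$, where $F_0$ and $F_1$ involve neither $x_n$ nor $\theta_n$. For $i<n$, the transvection $x_i\mapsto x_i+x_n$, $\theta_i\mapsto\theta_i+\theta_n$ changes this expression by $\theta_n\,\partial F_0/\partial\theta_i$. All of these derivatives therefore vanish, which forces $F_0=0$. Since $k<n$, both $x_n$ and $\theta_n$ lie in $\widehat I_U$. Hence $\overline F=0$.
\end{proof}

\subsection{Separating the components}
The next lemma provides an element of small degree that is supported on a single conormal space. It uses the determinant of a transition matrix between two complete intersections, a classical device in linkage theory \cite{Wiebe}.

\begin{lemma}
\label{lem:separate}
For every subspace $U\subseteq V$ there is $h_U\in A$ with the following properties.
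\begin{enumerate}
\item The image of $h_U\widehat I_U$ in $SDR_G$ is zero.
\item We have $h_U\in I_W$ for every subspace $W\neq U$.
\item We have $h_U\equiv\Delta(x')\,\Delta(y'')^{q+1}$ modulo $I_U$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider the $n$ invariants $u_0,\dots,u_{k-1},u_{-1},\dots,u_{-l}$. From the $i$-th term of each, factor out $y_i$ if $i\leq k$ and $x_i$ if $i>k$. This writes their column vector as $\Gamma\cdot(y',x'')^{\mathsf T}$ for an $n\times n$ matrix $\Gamma$ over $A$. Multiplying by the adjugate matrix gives
\begin{equation}
\label{eq:adjugate}
\det\Gamma\cdot I_U\subseteq(u_{-l},\dots,u_{k-1}).
\end{equation}
The lower left block of $\Gamma$ has entries $x_iy_i^{q^j-1}$ with $i\leq k$ and $j\geq1$, and these lie in $I_U$. The upper left block has entries $x_i^{q^j}$ with $i\leq k$ and $0\leq j<k$. The lower right block has entries $y_i^{q^j}$ with $i>k$ and $1\leq j\leq l$. Therefore $\det\Gamma\equiv\Delta(x')\Delta(y'')^q$ modulo $I_U$, and $h_U:=\det\Gamma\cdot\Delta(y'')$ satisfies (3).

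If $W\neq U$, then $I_W$ is a prime that contains the right side of \eqref{eq:adjugate} and does not contain $I_U$. So $\det\Gamma\in I_W$, which proves (2).

Finally, $\eta_j\equiv\sum_{i>k}\theta_iy_i^{q^j}$ modulo $I_U$. By Cramer's rule, $\Delta(y'')\theta_i\in(\eta_0,\dots,\eta_{l-1})+(I_U)$ for every $i>k$. Together with \eqref{eq:adjugate}, this proves (1).
\end{proof}

\subsection{A complete intersection}
For $1\leq r\leq n$, put
\begin{equation}
C_r:=A/(u_{r-n},u_{r-n+1},\dots,u_{r-1}).
\end{equation}

\begin{lemma}
\label{lem:window}
The ring $C_r$ is a complete intersection whose minimal primes are the ideals $I_U$. Its length at $I_U$ is $q^{\binom{r-k}2}$, where $k=\dim U$.
\end{lemma}

\begin{proof}
Let $\Fr$ be the bijection of $\overline{\FF}_q^{\,n}$ that raises each coordinate to the $q$-th power. For any $j\in\ZZ$, a point $(x,y)$ is a zero of $u_j$ if and only if $\langle\Fr^jx,y\rangle=0$. The span of the $n$ vectors $\Fr^{r-n}x,\dots,\Fr^{r-1}x$ is $\Fr$-stable, because the spans of the initial segments of this sequence grow strictly until they become $\Fr$-stable. This span is therefore defined over $\FF_q$, and it contains $x$. So the zero set of our $n$ equations is the union of the spaces $U\times U^\perp$, which has codimension $n$. This proves the first assertion.

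By $G$-invariance, the length at $I_U$ depends only on $k$; call it $\mu_k$. The space $U\times U^\perp$ has multidegree $X^lY^k$. Hence
\[
\sum_{k+l=n}\qbin nk\mu_kX^lY^k=\prod_{j=0}^{r-1}(q^jX+Y)\prod_{j=1}^{n-r}(X+q^jY)=q^{\binom{n-r+1}2}\prod_{j=r-n}^{r-1}(q^jX+Y).
\]
By the $q$-binomial theorem, $\mu_k$ is the power of $q$ with exponent
\[
\binom{n-r+1}2-l(n-r)+\binom l2=\binom{r-k}2.\qedhere
\]
\end{proof}

\section{The Dimension Theorem}
\label{sec:Dimension}

Throughout this section $\kappa:=\lfloor(n-1)^2/4\rfloor=\lfloor n^2/4\rfloor-\lfloor n/2\rfloor$.

\subsection{The error term}
Define
\begin{equation}
h:=\sum_{U\subseteq V}h_U,\qquad \phi_i:=D_i+D^*_{n-i}\quad(1\leq i\leq n-1).
\end{equation}
Take $r=\lceil n/2\rceil$, and consider the rings
\begin{equation}
Z:=C_r/(h,\phi_1,\dots,\phi_{n-1}),\qquad Z_U:=A/\big(I_U+(h_U,\phi_1,\dots,\phi_{n-1})\big).
\end{equation}
They are not graded, but we need only their dimensions.

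\begin{lemma}
\label{lem:error}
We have $\sum_U\dim Z_U\leq\dim Z\leq17\,q^\kappa|G|$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:separate}(3), the function $h_U$ on $U\times U^\perp$ is a product of linear forms. Of these, $[k]_q$ cut out a rational hyperplane in $U$, and $(q+1)[l]_q$ cut out a rational hyperplane in $U^\perp$. The zero set of each factor thus has the form $U_0\times W_0$, where the dimensions $a=\dim U_0$ and $b=\dim W_0$ satisfy $a+b=n-1$.

By \eqref{eq:restriction}, on $U_0\times W_0$ we have $\phi_i=D_i$ for $i\geq n-a$ and $\phi_i=D^*_{n-i}$ for $i\leq b$. So the quotient of its coordinate ring by the $\phi_i$ is $R(U_0)\otimes R(W_0)$. This ring is supported at the origin and has dimension $\pi_a\pi_b$.

It follows that $A/(I_U+(\phi_1,\dots,\phi_{n-1}))$ is a one-dimensional complete intersection on which each factor of $h_U$ is a nonzerodivisor. Colength is additive over these factors, so
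\[
\dim Z_U=[k]_q\,\pi_{k-1}\pi_l+(q+1)[l]_q\,\pi_k\pi_{l-1}.
\]
The first term is omitted if $k=0$, and the second if $l=0$.

By Lemma~\ref{lem:separate}(2), we have $h\equiv h_U$ modulo $I_U$. So $Z$ is also supported at the origin. Applying Lemmas~\ref{lem:additivity} and~\ref{lem:window} there gives
\[
\dim Z=\sum_Uq^{\binom{r-\dim U}2}\dim Z_U .
\]
This proves the first inequality. By \eqref{eq:pi} it also gives
\begin{equation}
\label{eq:dimZ}
\dim Z=\frac{|G|}{q-1}\sum_{a+b=n-1}q^{ab}\left(q^{\binom{r-1-a}2}+(q+1)\,q^{\binom{r-a}2}\right).
\end{equation}

Write $a=r-1+i$. If $n$ is odd, then $ab=\kappa-i^2$. The exponents $ab+\binom{r-1-a}2$ and $ab+\binom{r-a}2$ are then $\kappa-\binom i2$ and $\kappa-\binom{i+1}2$. If $n$ is even, then $ab=\kappa-i(i-1)$, and the two exponents are $\kappa+1-\binom{i-1}2$ and $\kappa-\binom i2$. For all $q\geq2$ we have
\[
\sum_{i\in\ZZ}q^{-\binom i2}\leq2\,(1+2^{-1}+2^{-3}+2^{-6}+\cdots)<3.3 .
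\]
In both cases, \eqref{eq:dimZ} is at most $3.3\cdot\frac{2q+1}{q-1}\,q^\kappa|G|\leq16.5\,q^\kappa|G|$.
\end{proof}

\subsection{Main results}
The quotient maps $SDR_G\to SDR_U$ assemble into a $G$-equivariant homomorphism of trigraded algebras
\begin{equation}
\res:SDR_G\longrightarrow\bigoplus_{U\subseteq V}SDR_U .
\end{equation}
The summands with $\dim U=k$ form a module induced from a maximal parabolic subgroup (or from $G$, if $k=0$ or $k=n$). Let $t,s,z$ record the degrees in $x,y,\theta$. By Lemma~\ref{lem:component} and \eqref{eq:RU}, the target of $\res$ has Hilbert series
\begin{equation}
\label{eq:target}
\Hilb(SR_G;t,z)+\sum_{k=0}^{n-1}\qbin nk(1+z)^k\prod_{i=1}^k[q^n-q^{n-i}]_t\prod_{i=1}^{n-k}[q^n-q^{n-i}]_s .
\end{equation}
The first term is computed in \cite{RW}.

\begin{theorem}
\label{thm:structure}
Fix an exterior degree $e$, and let $\varepsilon:=17\binom ne q^\kappa|G|$. In exterior degree $e$, the following hold.
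\begin{enumerate}
\item The cokernel of $\res$ has dimension at most $\varepsilon$.
\item The dimensions of the source and the target of $\res$ differ by at most $\varepsilon$.
\item The kernel of $\res$ has dimension at most $2\varepsilon$.
\end{enumerate}
\end{theorem}

\begin{proof}
All dimensions in this proof are taken in exterior degree $e$. The $\phi_i$ and the $u_j$ are sums of invariants of positive degree, so they vanish in $SDR_G$.

By Lemma~\ref{lem:separate}(2), the map $\res$ sends the ideal $h_U\,SDR_G$ onto the subspace $h_U\,SDR_U$ of the single summand indexed by $U$. So the cokernel of $\res$ is a quotient of $\bigoplus_USDR_U/(h_U)$, which is in turn a quotient of $\bigoplus_UZ_U\otimes E$. Lemma~\ref{lem:error} now gives (1).

By Lemma~\ref{lem:separate}(1), multiplication by $h_U$ induces a surjection from $SDR_U$ onto $h_U\,SDR_G$. The quotient of $SDR_G$ by the sum of these ideals is a quotient of $Z\otimes E$. Lemma~\ref{lem:error} therefore gives
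\[
\dim SDR_G\leq\sum_U\dim SDR_U+\varepsilon .
\]
Combined with (1), this proves (2), and (3) follows from (1) and (2).
\end{proof}

\begin{corollary}
\label{cor:dimension}
For all $n\geq1$ and all prime powers $q$,
\[
\left|\frac{\dim DR_G}{|G|}-\tau_n\right|\leq17\,q^\kappa
\qquad\text{and}\qquad
\left|\frac{\dim SDR_G}{|G|}-\sum_{k=0}^n2^kq^{k(n-k)}\right|\leq18\cdot2^nq^\kappa .
\]
In exterior degree $0$, the target of $\res$ has the same composition factors as $\FF_q[G]^{\oplus\tau_n}$.
\end{corollary}

\begin{proof}
By \eqref{eq:pi}, the summands with $\dim U=k$ have total dimension $q^{kl}|G|$ in exterior degree $0$. For $k<n$, their total dimension over all exterior degrees is $2^kq^{kl}|G|$. Also $0\leq\dim SR_G\leq2^n|G|$. Both estimates now follow from Theorem~\ref{thm:structure}(2).

By \eqref{eq:restriction}, the $GL(U)$-module $R(U)$ is filtered by copies of $R_{GL(U)}$. The latter has the composition factors of the regular representation \cite{Mitchell}, and the same reasoning applies to $R(U^\perp)$. So the summands with $\dim U=k$ have the composition factors of a multiple of $\FF_q[G/H]$, where $H$ is the unipotent radical of the stabilizer of $U$. The Brauer character of $\FF_q[G/H]$ vanishes on all nonidentity elements of order prime to $q$. The last claim follows by comparing dimensions.
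\end{proof}

Since $\tau_n\geq q^{\lfloor n^2/4\rfloor}$, the first estimate implies \eqref{eq:intro-dimension}. Likewise, the relative error in the second is at most $18(2/q)^{\lfloor n/2\rfloor}$, which tends to zero with $n$ when $q\geq3$. For fixed $q$, the leading constant for $DR_G$ is a theta value:
\[
\frac{\dim DR_G}{q^{n^2/4}\,|G|}\longrightarrow
\begin{cases}
\sum_{i\in\ZZ}q^{-i^2}&\text{as $n\to\infty$ through even values},\\[2pt]
\sum_{i\in\ZZ}q^{-(i+1/2)^2}&\text{as $n\to\infty$ through odd values}.
\end{cases}
\]

\section{The Steinberg Component}
\label{sec:Steinberg}

Fix $0\leq d\leq q-2$. Put $\DDD:=\FF_q[D_0,\dots,D_{n-1}]$ and $\RRR:=\DDD\otimes\FF_q[D_0^*,\dots,D_{n-1}^*]$. For a graded module $M$ over either ring, $\overline M$ denotes the quotient of $M$ by the action of the elements of positive degree. Consider the $\RRR$-module
\begin{equation}
Q:=\St_d(A)\Big/\sum_{j\in\ZZ}u_j\St_d(A).
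\end{equation}
Since $\St_d$ is exact, Theorem~\ref{thm:generators}(2) gives
\begin{equation}
\label{eq:Qbar}
\St_d(DR_G)=\overline Q .
\end{equation}
We first find a basis of $Q$, and then determine its module structure.

\subsection{Straightening}
For $c=(c_1,\dots,c_n)\in\ZZ^n$, define
\begin{equation}
m_c:=\prod_{c_i>0}f_i^{\,c_i}\prod_{c_i<0}g_i^{-c_i}.
\end{equation}
This monomial lies in $A^{B,d}$ exactly when every $c_i\equiv d\pmod{q-1}$. If in addition $c_1>c_2>\cdots>c_n$, we call $c$ and $m_c$ {\em admissible}.

\begin{lemma}
\label{lem:straighten}
The admissible monomials span $Q$.
\end{lemma}

\begin{proof}
For $a,b\geq0$, the sum $\sum_ix_i^{q^a}y_i^{q^b}$ is a power of $u_{a-b}$. Consequently, if $p$ and $p^*$ are linear combinations of the powers $X^{q^a}$ with coefficients in $A^H$ for some subgroup $H$, then
\begin{equation}
\label{eq:bilinear}
\sum_{i=1}^np(x_i)\,p^*(y_i)\in\sum_ju_jA^H .
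\end{equation}
Take $p=p_{\langle x_1,\dots,x_{i-1}\rangle}$ and $p^*=p_{\langle y_{i+1},\dots,y_n\rangle}$. Only the $i$-th term survives, so $f_ig_i\in\sum_ju_jA^B$. (Relations of this kind appear in \cite{BK}.) By Theorem~\ref{thm:generators}(1), the space $A^{B,d}$ is spanned by the monomials in the $f_i,g_i,u_j$ that it contains. It is therefore spanned, modulo $\sum_ju_jA^{B,d}$, by the $m_c$ with all $c_i\equiv d$.

Each bidegree contains finitely many $m_c$. So it suffices to prove the following claim: if $c_i\leq c_{i+1}$, then in $Q$ the monomial $m_c$ is a combination of monomials $m_{c'}$ with $c'$ lexicographically larger than $c$.

{\em The case $n=2$.} We produce $F\in A^{G,d}$ that is congruent, modulo $\sum_ju_jA^{B,d}$, to $m_c$ plus a combination of monomials $m_{c'}$ with $c_1'>c_1$. The products $f_1f_2$ and $g_1g_2$ are Moore determinants up to sign, so $G$ acts on them by $\det$ and $\det^{-1}$. By \eqref{eq:recursion}, we have $-D_1=f_2^{q-1}+f_1^{q(q-1)}$ and $-D_1^*=g_1^{q-1}+g_2^{q(q-1)}$. Let $e=(c_2-c_1)/(q-1)$. If $0\leq c_1\leq c_2$, take $F=(f_1f_2)^{c_1}(-D_1)^e$. If $c_1\leq c_2\leq0$, take $F=(g_1g_2)^{-c_2}(-D_1^*)^e$.

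In the remaining case $c=(-b,a)$ with $a,b>0$, and we take
\[
F=\sum_{\gamma\in G/B}\det(\gamma)^{-d}\,\gamma(m_c).
\]
This element has bidegree $(qa,qb)$. The only monomials $m_{c'}$ of that bidegree are $m_c$ and $m_{(qa,-qb)}$, so we need only show that $m_c$ occurs with coefficient $1$. Set $x_1=y_2=0$. This kills every $u_j$ and kills $m_{(qa,-qb)}$, but it does not kill $m_c$. It also kills $\gamma(m_c)$ for $\gamma\notin B$, because $x_1$ then divides $\gamma(f_2)$. So the coefficient is $1$.

{\em The general case.} Let $p=p_{\langle x_1,\dots,x_{i-1}\rangle}$ and $p^*=p_{\langle y_{i+2},\dots,y_n\rangle}$. Map the rank two ring to $A$ by
\[
\psi:(x_1,x_2,y_1,y_2)\longmapsto\big(p(x_i),\,p(x_{i+1}),\,p^*(y_i),\,p^*(y_{i+1})\big).
\]
This homomorphism is equivariant for the projection of $P_i$ onto its $2\times2$ diagonal block. By \eqref{eq:recursion}, it sends $f_1,f_2,g_1,g_2$ to $f_i,f_{i+1},g_i,g_{i+1}$. By \eqref{eq:bilinear}, it sends each $u_j$ into $\sum_{j'}u_{j'}A^{P_i}$.

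Let $F$ be the rank two element attached to $(c_i,c_{i+1})$. Multiply $\psi(F)$ by the factors of $m_c$ with indices other than $i$ and $i+1$. The product lies in $A^{P_i,d}$, so it vanishes in $Q$. This is the required relation.
\end{proof}

\subsection{One set of variables}
For $0\leq k\leq n$, apply the functor $\St_d$ for the group $GL_k(\FF_q)$ to define
\[
M_k:=\St_d(\FF_q[x_1,\dots,x_k]),\qquad M_k^*:=\St_d(\FF_q[y_1,\dots,y_k]).
\]
In particular $M_0=M_0^*=\FF_q$. The star here indicates the variables $y$, not a linear dual. The algebra $\DDD$ acts on $M_k$ through the restriction \eqref{eq:restriction}, and the $D_i^*$ act on $M_k^*$ in the same way. Let $\DDD^{(k)}:=\FF_q[D_{n-k},\dots,D_{n-1}]$.

\begin{lemma}
\label{lem:one-set}
The admissible monomials $m_c$ with $c\in\ZZ_{\geq0}^k$ form a basis of $M_k$. The module $M_k$ is free over $\DDD^{(k)}$, it is killed by $D_i$ for $i<n-k$, and
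\[
\Hilb(\overline M_k;t)=t^{-(q-1-d)[k]_q}\,\lambda_k(t).
\]
The same statements hold for $M_k^*$, with $c\in\ZZ^k_{\leq0}$, with the $D_i^*$ in place of the $D_i$, and with $d$ replaced in the last formula by the least nonnegative residue of $-d$ modulo $q-1$.
\end{lemma}

\begin{proof}
The monomials span $M_k$, by the $y$-degree $0$ part of Lemma~\ref{lem:straighten} in rank $k$. For $d=0$, the numbers $(c_i-c_{i+1})/(q-1)$ for $i<k$ range over the positive integers, and $c_k/(q-1)$ ranges over the nonnegative integers. So the degree generating function of these monomials is
\[
t^{\sum_{i<k}(q^i-1)}\Big/\prod_{i=1}^k(1-t^{q^i-1}).
\]
Kuhn and Mitchell \cite{KM} proved that this series is the graded multiplicity of the Steinberg module in $\FF_q[x_1,\dots,x_k]$. So the monomials form a basis.

By M\`ui's theorem, $\FF_q[x_1,\dots,x_k]^{B,d}=(f_1\cdots f_k)^d\,\FF_q[f_1^{q-1},\dots,f_k^{q-1}]$. The group $GL_k(\FF_q)$ acts on $f_1\cdots f_k$ by $\det$. Multiplication by $(f_1\cdots f_k)^d$ therefore identifies the module $M_k$ for $d=0$ with the module $M_k$ for general $d$, and it matches their admissible monomials.

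The elements $D_{n-k},\dots,D_{n-1}$ restrict to a system of parameters of the polynomial ring $\FF_q[f_1^{q-1},\dots,f_k^{q-1}]$. So this ring is free over $\DDD^{(k)}$, and by Lemma~\ref{lem:steinberg} so is $M_k$. Multiplying $\Hilb(M_k;t)$ by $\prod_{i=1}^k(1-t^{q^{n-i}(q^i-1)})$ gives the stated series. The statements about $M_k^*$ follow by reversing the order of the variables.
\end{proof}

\subsection{A basis of $Q$}
Let $k+l=n$, and let $J\subseteq[n]:=\{1,\dots,n\}$ have size $k$. Given $F\in A^{B,d}$, set $x_i=0$ for $i\notin J$ and $y_i=0$ for $i\in J$. Renumber the surviving variables, in order, as $x_1,\dots,x_k$ and $y_1,\dots,y_l$. The result transforms by $\det^d$ under the Borel subgroups of both $GL_k(\FF_q)$ and $GL_l(\FF_q)$, so it has a class $F|_J\in M_k\otimes M_l^*$. Define
\begin{equation}
\rho_k(F):=\sum_{|J|=k}(-1)^{(d+1)\left(\sum J-\binom{k+1}2\right)}F|_J ,
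\end{equation}
where $\sum J$ is the sum of the elements of $J$.

\begin{lemma}
\label{lem:embedding}
The maps $\rho_k$ induce an injective homomorphism of $\RRR$-modules
\[
\rho:Q\longrightarrow\bigoplus_{k+l=n}M_k\otimes M_l^*,
\]
and the admissible monomials form a basis of $Q$.
\end{lemma}

\begin{proof}
The map $F\mapsto F|_J$ is $\RRR$-linear and kills all multiples of the $u_j$. Suppose that $F\in A^{P_i,d}$. If $J$ contains both or neither of $i$ and $i+1$, then the restriction of $F$ is a semi-invariant for a minimal parabolic subgroup of one of the two factors, so $F|_J=0$. The other sets come in pairs $J,J'$ exchanged by the transposition $(i,i+1)\in P_i$. For such a pair $F|_{J'}=(-1)^dF|_J$, so the two terms cancel. Thus $\rho$ is well defined.

Since $x_i$ divides $f_i$ and $y_i$ divides $g_i$, we have $m_c|_J=0$ unless $J$ contains every $i$ with $c_i>0$ and no $i$ with $c_i<0$. Let $c$ be admissible with exactly $k$ positive entries. Then the only possibilities are $J=[k]$ and, if $c_{k+1}=0$, also $J=[k+1]$. Each possibility contributes the tensor product of the admissible monomials obtained by cutting $c$ after position $|J|$.

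By Lemma~\ref{lem:one-set}, these tensor products are basis elements of the target, and each of them determines $c$. So the elements $\rho(m_c)$ are linearly independent. Lemma~\ref{lem:straighten} completes the proof.
\end{proof}

\subsection{Main result}
Recall the polynomials $\lambda_k$ and $\nu_k$ from \eqref{eq:lambda-nu}.

\begin{theorem}
\label{thm:catalan}
The bigraded multiplicity of $\St$ in $DR_G$ is
\[
\sum_{k+l=n-1}\lambda_k(t)\lambda_l(s)+\sum_{k+l=n}\nu_k(t)\nu_l(s),
\]
and the total multiplicity is $q^{\binom n2}(\tau_n-\tau_{n-1}+q^{-1}\tau_{n-2})$.

For $1\leq d\leq q-2$, the bigraded multiplicity of $\St\otimes\det^d$ in $DR_G$ is
\[
\sum_{k+l=n}t^{-(q-1-d)[k]_q}\,s^{-d[l]_q}\,\lambda_k(t)\lambda_l(s),
\]
and the total multiplicity is $q^{\binom n2}\tau_n$.
\end{theorem}

\begin{proof}
By \eqref{eq:Qbar} we must compute $\Hilb(\overline Q;t,s)$. If $d\neq0$, no admissible sequence has a zero entry. Then $\rho$ maps a basis to a basis, and Lemma~\ref{lem:one-set} gives the stated formula. From now on let $d=0$.

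{\em Step 1: a short exact sequence in one set of variables.} Let $L_k\subseteq M_k$ be the span of the admissible monomials whose entries are all positive, with $L_0=\FF_q$. Multiplication by the invariant $(f_1\cdots f_k)^{q-1}$ maps $M_k$ isomorphically onto $L_k$. So $L_k$ is a submodule that is free over $\DDD^{(k)}$, and $\Hilb(\overline L_k;t)=\lambda_k(t)$.

For $k<n$, let $a\mapsto\widetilde a$ be the degree-preserving linear map $L_k\to M_{k+1}$ that appends a zero to each admissible sequence. Form the map $\rho_k$ in rank $k+1$, and restrict it to $y$-degree $0$. This gives a $\DDD$-linear map $M_{k+1}\to M_k$. By the proof of Lemma~\ref{lem:embedding}, it kills $L_{k+1}$ and sends $\widetilde a$ to $a$. We obtain an exact sequence of $\DDD$-modules
\begin{equation}
\label{eq:ses}
0\longrightarrow L_{k+1}\longrightarrow M_{k+1}\longrightarrow L_k\longrightarrow0 .
\end{equation}

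Regard \eqref{eq:ses} as a sequence over $\DDD^{(k+1)}=\DDD^{(k)}[D_{n-k-1}]$. The module $L_k$ is free over the quotient of this ring by $D_{n-k-1}$, so $\Tor_1(L_k,\FF_q)$ is a shifted copy of $\overline L_k$. The connecting homomorphism is
\[
\sigma:\overline L_k\longrightarrow\overline L_{k+1},\qquad a\longmapsto D_{n-k-1}\,\widetilde a ,
\]
where $a$ runs over a homogeneous $\DDD^{(k)}$-basis of $L_k$. It is injective because $M_{k+1}$ is free. Hence, for $1\leq k\leq n$,
\begin{equation}
\label{eq:nu}
\Hilb(\overline L_k/\sigma\overline L_{k-1};t)=\lambda_k(t)-t^{q^n-q^{n-k}}\lambda_{k-1}(t)=\nu_k(t).
\end{equation}
Define $L_l^*\subseteq M_l^*$, $b\mapsto\widetilde b$, and $\sigma^*$ in the same way for the variables $y$, this time prepending a zero.

{\em Step 2: two sets of variables.} Identify $Q$ with its image under $\rho$. The admissible sequences without a zero entry span the submodule
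\[
Q':=\bigoplus_{k+l=n}L_k\otimes L_l^* .
\]
The admissible sequences with a zero entry span the image of the injective linear map
\[
\iota:\ Q'':=\bigoplus_{k+l=n-1}L_k\otimes L_l^*\longrightarrow Q,\qquad \iota(a\otimes b)=\widetilde a\otimes b+a\otimes\widetilde b .
\]
For $D\in\DDD$, the sequence \eqref{eq:ses} shows that
\[
D\,\iota(a\otimes b)-\iota(Da\otimes b)=(D\widetilde a-\widetilde{Da})\otimes b\in Q',
\]
and the same holds for the $D_i^*$. So $Q/Q'\cong Q''$ as $\RRR$-modules, and there is an exact sequence
\begin{equation}
\label{eq:tor}
\Tor_1^{\RRR}(Q'',\FF_q)\longrightarrow\overline{Q'}\longrightarrow\overline Q\longrightarrow\overline{Q''}\longrightarrow0 .
\end{equation}

The summand $L_k\otimes L_l^*$ of $Q''$ is free over the quotient of $\RRR$ by the $D_i$ with $i<n-k$ and the $D_j^*$ with $j<n-l$. Let $a\otimes b$ run over the products of homogeneous free generators. The image of the first map in \eqref{eq:tor} is then spanned by the classes of
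\[
D_i\,\iota(a\otimes b)=D_i\widetilde a\otimes b\quad(i<n-k)\qquad\text{and}\qquad D_j^*\,\iota(a\otimes b)=a\otimes D_j^*\widetilde b\quad(j<n-l).
\]
These vanish except when $i=n-k-1$ or $j=n-l-1$. In those cases they give $\sigma(a)\otimes b$ and $a\otimes\sigma^*(b)$. The cokernel of the first map in \eqref{eq:tor} is therefore
\[
\bigoplus_{k+l=n}\big(\overline L_k/\sigma\overline L_{k-1}\big)\otimes\big(\overline L_l^*/\sigma^*\overline L_{l-1}^*\big),
\]
where $L_{-1}=L_{-1}^*=0$. The bigraded formula now follows from \eqref{eq:nu} and \eqref{eq:tor}.

{\em Step 3: the totals.} We have $\lambda_k(1)=q^{nk-\binom{k+1}2}$. Put $\Sigma_m:=\sum_{k+l=m}\lambda_k(1)\lambda_l(1)$ for $m\leq n$, so that $\Sigma_m=q^{nm-\binom{m+1}2}\tau_m$. Explicitly,
\[
\Sigma_n=q^{\binom n2}\tau_n,\qquad\Sigma_{n-1}=q^{\binom n2}\tau_{n-1},\qquad\Sigma_{n-2}=q^{\binom n2-1}\tau_{n-2}.
\]
For $d\neq0$ the total is $\Sigma_n$. For $d=0$, by \eqref{eq:nu}, it is $\Sigma_{n-1}+(\Sigma_n-2\Sigma_{n-1}+\Sigma_{n-2})$.
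\end{proof}

For $n=2$, the Steinberg module occurs $q^2+1$ times. When also $q=2$, the group $G$ is $\symm_3$ and Theorem~\ref{thm:catalan} gives $t+s+t^2+ts+s^2$. This agrees with the multiplicity of the two-dimensional irreducible representation in Haiman's ring for $\symm_3$.

\section{Rank Two}
\label{sec:Two}

When $n=2$, the whole ring can be written down. Let $S=\FF_q[x_1,x_2]$, $\Delta=\Delta(x_1,x_2)$, and $\delta=q^2-q$.

\begin{proposition}
\label{prop:rank-two}
Let $n=2$ and $a,b\geq1$. The piece of $DR_G$ of bidegree $(a,b)$ is the tensor product of $\det^{-b}$ with the degree $a+b$ piece of
\[
\begin{cases}
S&\text{if }\max(a,b)<q,\\
S/(\Delta)&\text{if }q\leq\max(a,b)<\delta,\\
S/(\Delta,D_1)&\text{if }\delta\leq\max(a,b).
\end{cases}
\]
Consequently
\[
\dim DR_G=2|G|-1+(q+1)(q^2-q-1)^2+\frac{q^3-q}3 .
\]
\end{proposition}

\begin{proof}
The substitution $(y_1,y_2)\mapsto(x_2,-x_1)$ kills $u_0$ and maps $A_{a,b}$ onto $S_{a+b}$. It is equivariant up to the stated twist. Both $(A/(u_0))_{a,b}$ and $S_{a+b}$ have dimension $a+b+1$, so they are identified.

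The elements $u_1$ and $u_{-1}$ have bidegrees $(q,1)$ and $(1,q)$, and they map to $\pm\Delta$. The elements $D_1$ and $D_1^*$ have bidegrees $(\delta,0)$ and $(0,\delta)$, and they map to $D_1$. The elements $D_0$ and $D_0^*$ map to $\pm\Delta^{q-1}$ and impose nothing new when $a,b\geq1$. Theorem~\ref{thm:generators}(2) now gives the first claim.

The bidegrees with $ab=0$ contribute $2|G|-1$ to the dimension. For $1\leq a,b<\delta$, the dimension is $q+1$, plus the correction $a+b-q$ when $a,b<q$. The corrections cancel under $(a,b)\mapsto(q-a,q-b)$, which leaves $(q+1)(\delta-1)^2$.

If $\max(a,b)\geq\delta$ and $a+b=\delta+e$, the dimension is $\max(q-e,0)$. For each $e$ with $1\leq e\leq q-1$ there are $2e$ such bidegrees. They contribute $\sum_{e=1}^{q-1}2e(q-e)=(q^3-q)/3$.
\end{proof}

For $q=2$ the dimension is $16$, as it is for $\symm_3$ in characteristic zero.

\section{Conclusion}
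\label{sec:Conclusion}

Theorem~\ref{thm:structure} describes all but a small fraction of $DR_G$, and Theorem~\ref{thm:catalan} gives the exact multiplicities of its projective simple composition factors. The exact dimension for $n\geq3$ remains open. Consecutive conormal spaces meet in codimension one, and it is natural to expect these intersections to account for the next term.

\begin{problem}
Is it true, uniformly in $n\geq2$ and $q$, that
\[
\frac{\dim DR_G}{|G|}=\tau_n-\frac{\tau_{n-1}}{q-1}+O(\tau_{n-2})\,?
\]
For fixed $n\geq3$, is $\dim DR_G$ a polynomial in $q$?
\end{problem}

The displayed estimate holds for $n=2$ by Proposition~\ref{prop:rank-two}. It also agrees with the average of the $q-1$ total multiplicities in Theorem~\ref{thm:catalan}, divided by $\dim\St=q^{\binom n2}$.

Theorem~\ref{thm:structure} applies in every exterior degree, but the proof of Theorem~\ref{thm:catalan} depends on generators of $A^N$ and $A^G$. Superspace versions of these generating sets would be a first step toward the following modular counterpart of the main result of \cite{GLM}.

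\begin{problem}
Determine the trigraded multiplicity of the Steinberg module in $SDR_G$.
\end{problem}

\end{document}
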